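\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Holant}{\mathrm{Holant}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{\bf A Short Proof of the FPTAS for Weighted Fibonacci Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu, Wang and Zhang gave a deterministic fully polynomial-time approximation scheme (FPTAS) for weighted Fibonacci gates on graphs of unbounded degree. Their result covers three ranges of parameters, each with its own long verification of correlation decay. We derive all three from one theorem with a short, elementary proof. Deleting an edge expresses a marginal ratio as $(c+w)/(1+w/u)$, where $u$ is a sum of two smaller ratios and $w$ is a sum of two reciprocals, and this map contracts in logarithmic coordinates. The ranges also grow: the thresholds $1.17$ and $2.57$ on the Fibonacci parameter become $1$ and $0$, and edge weights need no upper bound. As an application, every ferromagnetic two-state spin system with $\beta\neq\gamma$ and no external field has an FPTAS without a degree bound.
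\end{abstract}

\section{Introduction}

In a weighted Holant problem, each edge of a graph takes the value $0$ or $1$. An edge $e$ with value $1$ contributes a factor $\lambda_e$, and each vertex contributes a function of the values around it. The task is to compute the total weight of all assignments, called the partition function. A vertex function is a \emph{Fibonacci gate} with parameter $c$ if its value $f_k$ depends only on the number $k$ of incident edges with value $1$, and $f_{k+2}=cf_{k+1}+f_k$.

When all edge weights are $1$ and all vertices share one parameter, the partition function can be computed exactly in polynomial time~\cite{CLX08}. With general weights or parameters the problem is \#P-hard (see~\cite{LWZ14}), so one asks for an FPTAS. This is a deterministic algorithm that achieves relative error $\varepsilon$ in time polynomial in the input size and $1/\varepsilon$.

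Lu, Wang and Zhang~\cite{LWZ14} found such algorithms in three ranges, with no restriction on degrees. Through a holographic reduction they also obtained an FPTAS for some ferromagnetic two-state spin systems. Their analysis uses two different three-variable recursions, two potential functions, and several dozen lemmas, most of them polynomial or rational inequalities. We show that a different recursion makes these calculations unnecessary.

\subsection{Our Results}

\begin{description}
\item[Weighted Fibonacci gates.]
Theorem~\ref{thm:main} gives one sufficient condition for an FPTAS, and it contains the three ranges of~\cite{LWZ14}. Suppose that $f_{k+1}\ge pf_k$ at every vertex, for a constant $p>0$. If the vertices share a parameter $c>0$, the edge weights may be any numbers above a positive constant that exceeds $(c-2p)/(c+2p)$. If the edge weights are at least $1$, the vertices may have arbitrary, different parameters above a constant that exceeds $1$.

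\item[Ferromagnetic two-state spin systems.]
For the interaction matrix $\left[\begin{smallmatrix}\beta&1\\1&\gamma\end{smallmatrix}\right]$ with $\beta\gamma>1$, the algorithm of~\cite{LWZ14} works below a curve $\gamma=\Gamma(\beta)$ that lies under the diagonal. Theorem~\ref{thm:spin} covers all $\gamma<\beta$.
\end{description}

\subsection{Our Techniques}

We keep the outline of~\cite{LWZ14}, which follows the correlation decay method of~\cite{BG08,Weitz06}. Three further ideas come from that paper: use the Fibonacci recurrence to keep the branching constant; solve shallow sub-instances exactly and bound the ratios of the deep ones; and reach spin systems by a holographic reduction. No result of~\cite{LWZ14} is assumed. The simplification comes from the following changes.

\begin{description}
\item[Four ratios instead of three.]
Cutting an edge produces a $2\times2$ table of partition functions. Three ratios of adjacent entries determine the table up to scale, and the recursions of~\cite{LWZ14} use three. We use all four, symmetrically. They enter only through two sums $u$ and $w$, and the decay rate becomes $\max\{B,2A-B\}$ with $A=w/(u+w)$ and $B=w/(c+w)$.

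\item[Bounds by averaging.]
The new ratio is a weighted average of $c$ and $u$. A short induction then gives the lower bound needed in all three ranges.

\item[Counting edges instead of path length.]
We solve a sub-instance exactly only when it has a bounded number of edges. Enumeration does this, so no self-avoiding walk tree is needed.
\end{description}

\subsection{Related Works}

The closest work is~\cite{LWZ14}, and we know of no other proof of its theorems in their full generality. Guo, Liao, Lu and Zhang~\cite{GLLZ} treat a fixed signature with a second-order recurrence on regular graphs, using zero-free regions and the interpolation method of Barvinok and of Patel and Regts~\cite{Bar16,PR17}. Deterministic algorithms on bounded-degree graphs have also been derived from couplings by linear programming~\cite{CFGZZ,HLQZ}. The couplings of~\cite{CG24,CZ23} move a single disagreement along a path. This is a helpful picture of our recursion, although the proof does not use it. Yin and Zhang~\cite{YZ26} recently removed the degree restriction for the hardcore and zero-field Ising models in their uniqueness regimes.

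For ferromagnetic two-state spin systems, randomized algorithms go back to~\cite{JS93,GJP03}. Guo and Lu~\cite{GL18} give an FPTAS on general graphs when $\gamma\le1<\beta$. For $1<\gamma<\beta$, Guo, Liu and Lu~\cite{GLL20} give an FPTAS on bounded-degree graphs, and Feng, Guo and Yang~\cite{FGY26} give a randomized scheme on general graphs. These last three papers allow larger external fields than we do. To our knowledge, a deterministic FPTAS without a degree bound was not known for the whole range $1<\gamma<\beta$, even with no field.

\section{Preliminaries}

An instance $\Omega$ consists of a graph $G=(V,E)$, a weight $\lambda_e>0$ for each edge, and a non-negative signature $[f^v_0,\dots,f^v_{d_v}]$ for each vertex $v$, where $d_v$ is the degree of $v$. Parallel edges and loops are allowed, and a loop counts twice towards the degree. The partition function is
\[
Z(\Omega)=\sum_{M\subseteq E}\ \prod_{e\in M}\lambda_e\prod_{v\in V}f^v_{\deg_M(v)} .
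\]

We use the notation of~\cite{LWZ14}. The family $\F_c^p$ consists of the non-negative signatures with $f_{k+2}=cf_{k+1}+f_k$ and $f_{k+1}\ge pf_k$ for all applicable $k$. Its subfamily $\F_c^{p,q}$ also requires $f_{k+1}\le qf_k$. The union of $\F_c^p$ over real $c\in[c_1,c_2]$ is $\F^p_{c_1,c_2}$, and $\Lambda_{\lambda_1,\lambda_2}$ is the set of real edge weights in $[\lambda_1,\lambda_2]$. The problem $\Holant(\F,\Lambda)$ asks for $Z(\Omega)$ when all signatures lie in $\F$ and all edge weights lie in $\Lambda$.

Running times count arithmetic operations and comparisons, and do not depend on the magnitudes of the input numbers. Our recursion has logarithmic depth and combines a constant number of values at each step. So if the input and the constants are rational, or lie in a fixed real number field, the bit complexity is polynomial as well.

\section{Results and Applications}

\subsection{Fibonacci Signature}

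The following theorem is proved in Sections~\ref{sec:rec}--\ref{sec:decay}. The auxiliary constant $b$ will be a lower bound on the marginal ratios of large instances.

\begin{theorem}\label{thm:main}
Let $p>0$, $0<\lambda\le1$ and $0<b\le c_1\le c_2$ be constants, where $c_2=+\infty$ is allowed. Suppose that $(1-\lambda)b<p$ and that at least one of the following holds:
\[
\textup{(a)}\quad c_2\le2(1+\lambda)b,\qquad\qquad \textup{(b)}\quad \lambda b^2>1 .
\]
Then $\Holant(\F^p_{c_1,c_2},\Lambda_{\lambda,+\infty})$ has an FPTAS.
\end{theorem}

\begin{corollary}\label{cor:ranges}
Let $p>0$. Each of the following problems has an FPTAS.
\begin{enumerate}
\item[\textup{(i)}] $\Holant(\F_c^p,\Lambda_{\lambda,+\infty})$, for any $c>0$ and $\lambda>\max\{0,\frac{c-2p}{c+2p}\}$.
\item[\textup{(ii)}] $\Holant(\F^p_{c_1,+\infty},\Lambda_{1,+\infty})$, for any $c_1>1$.
\end{enumerate}
\end{corollary}

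\begin{proof}
For (i) we may assume $\lambda\le1$. Take $c_1=c_2=c$ and $b=c/(2+2\lambda)$. Then (a) holds, and $(1-\lambda)b<p$ is equivalent to $\lambda>\frac{c-2p}{c+2p}$. For (ii) take $\lambda=1$ and $b=c_1$, so that (b) holds.
\end{proof}

The three main theorems of Lu, Wang and Zhang are special cases.

\begin{corollary}[Theorems 3.1--3.3 of~\cite{LWZ14}]\label{cor:LWZ}
Each of the following problems has an FPTAS.
\begin{enumerate}
\item $\Holant(\F_c^p,\Lambda_{\lambda_1,\lambda_2})$, for any $c,p>0$ and suitable $\lambda_1<1<\lambda_2$ depending on $c$ and $p$.
\item $\Holant(\F^p_{1.17,+\infty},\Lambda_{1,+\infty})$, for any $p>0$.
\item $\Holant(\F_c^{c/2,\,c+2/c},\Lambda_{\lambda,+\infty})$, for any $c\ge2.57$ and $\lambda>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first follows from (i) with $\lambda_1=c/(c+2p)$ and any $\lambda_2>1$. The second is (ii) with $c_1=1.17$. The third follows from (i) with $p=c/2$.
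\end{proof}

\subsection{Holographic Reduction and Spin World}

Let $J=\left[\begin{smallmatrix}\beta&1\\1&\gamma\end{smallmatrix}\right]$, with rows and columns indexed by $0,1$. The two-state spin system with interaction matrix $J$ and external field $\mu\ge0$ has partition function
\[
Z_{\rm spin}(G)=\sum_{s\in\{0,1\}^V}\ \prod_{v\in V}\mu^{s_v}\prod_{vv'\in E}J_{s_v,s_{v'}} .
\]

\begin{theorem}\label{thm:spin}
If $\beta>\gamma>0$, $\beta\gamma>1$ and $0\le\mu<\sqrt{\beta/\gamma}$, then $Z_{\rm spin}$ has an FPTAS on all graphs.
\end{theorem}

\begin{proof}
We use the reduction of~\cite{LWZ14}, written out in full. Isolated vertices contribute a factor $1+\mu$ each, so assume there are none. By the hypotheses we can choose $\tau$ with $\sqrt{\gamma/\beta}<\tau<\min\{1,\gamma\}$ and $\mu\tau\le1$. Then $\tau\beta>\gamma/\tau>1$. Define $\rho>1$ and $\lambda\in(0,1)$ by
\[
\rho^2=\frac{\tau\beta-1}{\gamma/\tau-1},\qquad \frac{\lambda}{1-\lambda}=\frac{\tau\beta-1}{1+\rho^2}.
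\]
These choices give $1+\lambda\rho^2=(1-\lambda)\tau\beta$ and $1+\lambda\rho^{-2}=(1-\lambda)\gamma/\tau$. With $r_0=\rho$ and $r_1=-1/\rho$, it follows that
\[
\tau(1-\lambda)J_{i,j}=\tau^{i+j}(1+\lambda r_ir_j)\qquad(i,j\in\{0,1\}).
\]
Multiply this over the edges, expand the product, and sum over each spin separately. The result is $(\tau(1-\lambda))^{|E|}Z_{\rm spin}(G)=Z(\Omega)$, where $\Omega$ has all edge weights $\lambda$ and signatures
\[
f^v_k=\rho^k+\mu\tau^{d_v}(-1/\rho)^k .
\]
These satisfy the Fibonacci recurrence with $c=\rho-1/\rho>0$. Moreover $f^v_0>0$ and
\[
2f^v_1-cf^v_0=(1-\mu\tau^{d_v})(\rho+1/\rho)\ge0,
\]
so they lie in $\F_c^{c/2}$. Apply Corollary~\ref{cor:ranges}(i).
\end{proof}

Theorem 3.4 of~\cite{LWZ14} asserts an FPTAS for $\beta\gamma>1$, $\gamma\le\Gamma(\beta)$ and fields $\mu\le1$, for some continuous $\Gamma$ on $[1,\infty)$ with $\Gamma(1)=1$, $1<\Gamma(\beta)<\beta$ for $\beta>1$, and $\Gamma(\beta)/\beta\to1$ as $\beta\to\infty$. By Theorem~\ref{thm:spin}, every such curve works, for example $\Gamma(\beta)=\beta-1+1/\beta$.

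\section{Computation Tree Recursion}\label{sec:rec}

Fix constants as in Theorem~\ref{thm:main}. Replacing $p$ by $\min\{p,b\}$ enlarges the problem and preserves the hypotheses, so we assume $p\le b$.

Given an input, we factor out its isolated vertices and return $0$ if some signature is identically zero. Every remaining signature has $f_1>0$. It has a parameter $c_v\in[c_1,c_2]$, equal to $(f_2-f_0)/f_1$ if $d_v\ge2$ and taken to be $c_1$ if $d_v=1$. We extend the signature to an infinite sequence by the recurrence. From now on, an \emph{instance} is a graph, possibly with isolated vertices, with edge weights $\lambda_e\ge\lambda$ and with a sequence at each vertex $v$ such that
\begin{equation}\label{eq:class}
f_{k+2}=c_vf_{k+1}+f_k\quad(k\ge0),\qquad f_1\ge pf_0\ge0,\qquad f_1>0 .
\end{equation}

We use two operations. The instance $\Omega-e$ is obtained by deleting the edge $e$ and keeping all sequences. The instance $S_v\Omega$ is obtained by \emph{shifting} the sequence at $v$ to $(f_1,f_2,\dots)$. Shifting preserves~\eqref{eq:class}, because $f_2\ge c_vf_1\ge pf_1$. Since $Z$ is linear in the sequence at $v$,
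\begin{equation}\label{eq:shift}
Z(S_v^2\Omega)=c_vZ(S_v\Omega)+Z(\Omega).
\end{equation}

Let $C$ be the connected component of $\Omega$ containing $v$. The \emph{size} of the pair $(\Omega,v)$ is the number of edges of $C$, and its \emph{ratio} is
\[
R(\Omega,v)=\frac{Z(S_vC)}{Z(C)}\in(0,\infty].
\]
This is the marginal ratio of a dangling edge at $v$. For size $0$ it equals $f_1/f_0$, which may be infinite. For positive size, choosing all edges shows that the numerator and the denominator are both positive. We use the convention $1/\infty=0$.

\begin{lemma}\label{lem:rec}
Let $e=vv'$ be an edge of $\Omega$ and let $H=\Omega-e$. Put
\begin{equation}\label{eq:four}
\begin{aligned}
x_0&=R(H,v), &\qquad y_0&=\lambda_eR(H,v'), &\qquad u&=x_0+y_0,\\
x_1&=R(S_{v'}H,v), & y_1&=\lambda_eR(S_vH,v'), & w&=1/x_1+1/y_1 .
\end{aligned}
\end{equation}
Then
\[
Z(\Omega)=\lambda_e\Bigl(1+\frac wu\Bigr)Z(S_vS_{v'}H)
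\qquad\text{and}\qquad
R(\Omega,v)=g(u,w):=\frac{c_v+w}{1+w/u}.
\]
\end{lemma}

\begin{proof}
Suppose first that $f_0>0$ at every vertex. Then all partition functions are positive, so ratios may be computed in the whole instance rather than in a component. Let $Y_{ij}=\lambda_e^{\,j}Z(S_v^iS_{v'}^jH)$ for $i,j\in\{0,1\}$. Splitting according to whether $e$ is chosen, and using~\eqref{eq:shift}, we get
\begin{align*}
Z(\Omega)&=Y_{00}+Y_{11},\\
Z(S_v\Omega)&=Y_{10}+\lambda_eZ(S_v^2S_{v'}H)=Y_{10}+Y_{01}+c_vY_{11}.
\end{align*}
Since $x_j=Y_{1j}/Y_{0j}$ and $y_i=Y_{i1}/Y_{i0}$, we have
\[
u=\frac{Y_{10}+Y_{01}}{Y_{00}},\qquad w=\frac{Y_{10}+Y_{01}}{Y_{11}}.
\]
Thus $Z(\Omega)=(1+w/u)Y_{11}$ and $Z(S_v\Omega)=(c_v+w)Y_{11}$, which proves both identities.

In general, replace each vanishing $f_0$ by a small positive number, keeping $f_1$ and $c_v$, and let that number tend to $0$. Each reciprocal ratio $Z(C)/Z(S_vC)$ is continuous, because its denominator stays positive. Hence $w$ and $1/u$ are continuous, and the identities pass to the limit.
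\end{proof}

\section{Algorithm}\label{sec:algo}

Set $\delta=p-(1-\lambda)b>0$ and $K=\lceil b/\delta\rceil$. Call a pair \emph{small} if its size is less than $K$, and \emph{large} otherwise. Fix an order on the edges. For an integer $t\ge0$, the estimate $R^t(\Omega,v)$ is computed by discarding all components not containing $v$ and then applying the following rules.
\begin{itemize}
\item If $(\Omega,v)$ is small, return the exact ratio, computed by enumeration.
\item If $(\Omega,v)$ is large and $t=0$, return $c_v$.
\item Otherwise let $e$ be the first edge at $v$. Evaluate~\eqref{eq:four} with $R^{t-1}$ in place of $R$ to obtain $\hat u$ and $\hat w$. Return $\max\{b,g(\hat u,\hat w)\}$.
\end{itemize}
The computation tree has $O(4^t)$ nodes whatever the degrees are, and each node takes polynomial time. The estimate of a large pair is always finite and at least $b$.

We will use the following observation twice. If the four estimates in~\eqref{eq:four} are within a factor $e^\eta$ of the true values, then $\hat u$ and $\hat w$ are within a factor $e^\eta$ of $u$ and $w$. Infinite values cause no trouble: they occur only for small pairs, where the estimates are exact.

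\begin{lemma}\label{lem:algo}
Suppose there are constants $D>0$ and $0<\alpha<1$ such that, for every $t\ge0$ and every large pair,
\begin{equation}\label{eq:decay}
\bigl|\log R^t(\Omega,v)-\log R(\Omega,v)\bigr|\le D\alpha^t .
\end{equation}
Then $\Holant(\F^p_{c_1,c_2},\Lambda_{\lambda,+\infty})$ has an FPTAS.
\end{lemma}

\begin{proof}
Let $\Omega$ have $m$ edges and let $0<\varepsilon<1$. Apply the first identity of Lemma~\ref{lem:rec} $m$ times. This writes $Z(\Omega)$ as a product of $m$ factors $\lambda_e(1+w/u)$ and the partition function of an edgeless instance, which we compute directly. Using $R^t$ in place of $R$ changes each of the $m$ factors by a factor of at most $\exp(2D\alpha^t)$. Take the least $t\ge0$ with $4mD\alpha^t\le\varepsilon$. The product is then within a factor $e^{\varepsilon/2}$ of $Z(\Omega)$, so its relative error is less than $\varepsilon$. Since $t=O(1+\log(m/\varepsilon))$, the running time is polynomial.
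\end{proof}

\section{Bounds}\label{sec:bounds}

\begin{lemma}\label{lem:lower}
A pair of size $n$ has ratio at least $\ell(n):=\min\{b,\,p+\delta n\}$. In particular, every ratio is at least $p$, and the ratio of a large pair is at least $b$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ the ratio is $f_1/f_0\ge p$. For $n\ge1$ apply Lemma~\ref{lem:rec} to an edge at $v$. The number $g(u,w)$ is the average of $c_v$ and $u$ with weights $1$ and $w/u$, or equals $c_v+w$ if $u=\infty$. So it is at least $\min\{b,u\}$, and it suffices to show $u\ge\ell(n)$.

Let $n_1$ and $n_2$ be the sizes of $(H,v)$ and $(H,v')$. Both are less than $n$, and $n_1+n_2\ge n-1$. By induction, and since $\ell(n_2)\le b$,
\[
u\ \ge\ \ell(n_1)+\lambda\ell(n_2)\ \ge\ \ell(n_1)+\ell(n_2)-(1-\lambda)b\ =\ \ell(n_1)+\ell(n_2)-p+\delta .
\]
If one of $\ell(n_1),\ell(n_2)$ equals $b$, the right side is at least $b$, because the other is at least $p$. Otherwise it equals $p+\delta(n_1+n_2+1)\ge p+\delta n$.
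\end{proof}

Put $q=\lambda p$. Then $c_v\ge q$. By Lemma~\ref{lem:lower}, the numbers $x_0,x_1,y_0,y_1$ in~\eqref{eq:four} are all at least $q$, and so are their estimates.

\begin{lemma}\label{lem:start}
Every large pair satisfies $|\log R(\Omega,v)-\log c_v|\le D$, where $D=\log(1+2/q^2)$.
\end{lemma}

\begin{proof}
We have $u\ge2q$ and $w\le2/q$. So the numerator and the denominator of
\[
\frac{R(\Omega,v)}{c_v}=\frac{1+w/c_v}{1+w/u}
\]
both lie in $[1,1+2/q^2]$.
\end{proof}

\section{Correlation Decay}\label{sec:decay}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $W=(1+\lambda)/(\lambda b)$ and $\kappa=c_1/(c_1+W)$. Choose $\alpha<1$ such that
\[
\alpha\ge\frac1{1+q^2},\qquad \alpha\ge1-\frac{\kappa^2}2,\qquad\text{and, if (b) holds,}\quad \alpha\ge\frac2{1+\lambda b^2}.
\]
By Lemma~\ref{lem:algo} it suffices to prove~\eqref{eq:decay}. We use induction on $t$, and the case $t=0$ is Lemma~\ref{lem:start}.

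Let $t\ge1$, let $(\Omega,v)$ be large, and write $c=c_v$ and $\eta=D\alpha^{t-1}$. By induction, the four estimates in~\eqref{eq:four} are within a factor $e^\eta$ of the true values. Since $R(\Omega,v)\ge b$, taking the maximum with $b$ cannot increase the error. So it is enough to show that
\begin{equation}\label{eq:step}
|\log g(\hat u,\hat w)-\log g(u,w)|\le\alpha\eta .
\end{equation}
The pairs defining $x_0$ and $x_1$ have the same size $n_1$, and those defining $y_0$ and $y_1$ have the same size $n_2$. If $n_1,n_2<K$, there is no error. Two cases remain.

\medskip\noindent\textbf{Case 1: both $n_1$ and $n_2$ are at least $K$.}
The four ratios and their estimates are finite and at least $b$, and $\lambda_e\ge\lambda$. So $(u,w)$ and $(\hat u,\hat w)$ both lie in the region
\[
u\ge(1+\lambda)b,\qquad 0<w\le W,
\]
which is convex in the coordinates $(\log u,\log w)$. At any point of this region put $A=w/(u+w)$ and $B=w/(c+w)$. From $g=u(c+w)/(u+w)$ we get
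\[
\Bigl|\frac{\partial\log g}{\partial\log u}\Bigr|+\Bigl|\frac{\partial\log g}{\partial\log w}\Bigr|
=A+|B-A|=\max\{B,\ 2A-B\}.
\]
We show that this is at most $\alpha$. First, $B\le1-\kappa\le\alpha$. If (a) holds, then $u\ge c/2$, so $A\le 2w/(c+2w)=2B/(1+B)$ and
\[
2A-B\ \le\ \frac{4B}{1+B}-B\ =\ 1-\frac{(1-B)^2}{1+B}\ \le\ 1-\frac{\kappa^2}2\ \le\ \alpha .
\]
If (b) holds, we use $u/w\ge\lambda b^2$ to get $2A-B\le2A\le2/(1+\lambda b^2)\le\alpha$. The mean value theorem now gives~\eqref{eq:step}.

\medskip\noindent\textbf{Case 2: exactly one of $n_1$ and $n_2$ is at least $K$.}
Then $n_1\ne n_2$, so $v$ and $v'$ lie in different components of $H$. Ratios and estimates depend only on the component. Hence $x_0=x_1=:x$ and $y_0=y_1=:y$, and the same holds for the estimates. The recursion becomes
\[
h(x,y)=g\Bigl(x+y,\ \frac1x+\frac1y\Bigr)=\frac{x+y+cxy}{1+xy}.
\]
One argument is known exactly and may be infinite, while the other is finite. Since $h$ is symmetric, we may call the exact one $y$. For $x,y\ge q$, including $y=\infty$ where $h=c+1/x$,
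\[
\frac{\partial\log h}{\partial\log x}=\frac1{1+xy}-\frac1{1+cx+x/y}.
\]
Both terms lie in $[0,1/(1+q^2)]$, so their difference has absolute value at most $\alpha$. (This is the familiar contraction of a positive linear map in the projective metric~\cite{Bir57}.) The mean value theorem again gives~\eqref{eq:step}, which completes the induction.
\end{proof}

\end{document}
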